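\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\vf}{\varphi}
\newcommand{\Om}[1]{\Omega_{\textup{#1}}}
\newcommand{\AQ}{A_{p_1,p_2}^{Q}}
\newcommand{\Bel}{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of sharp weak type estimates]{A short proof of the sharp weak type estimates for $A_{p_1,p_2}$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reznikov found the largest possible value of $|\{w\ge\lambda\}|$ for an $A_{p_1,p_2}$ weight on an interval with prescribed averages of $w^{p_1}$ and $w^{p_2}$. We give a short self-contained proof of his theorem, including the maximizers. The upper estimate comes from a one-step rising sun argument and Chebyshev's inequality. The maximizers are shown to belong to the class by inspecting the sign of one function. Neither concavity nor induction on scales is used, and all signs of the exponents are treated together.
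\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem setting: the class of weights}
Fix $Q>1$ and nonzero real numbers $p_1>p_2$. The mean of a function $g$ over a subinterval $J$ of $I=[0,1]$ is written $\ave{g}_J$, and $\ave{g}=\ave{g}_I$. The class $\AQ$ consists of all $w\ge0$ such that $w^{p_1},w^{p_2}\in L^1(I)$ and
\begin{equation}\label{class}
\ave{w^{p_1}}_J^{1/p_1}\le Q\,\ave{w^{p_2}}_J^{1/p_2}
\end{equation}
for every interval $J\subset I$. The Muckenhoupt and reverse H\"older classes are special cases. The problem is to find the best bound for $|\{w\ge\lambda\}|$ in terms of $\ave{w^{p_1}}$ and $\ave{w^{p_2}}$. It was solved by Reznikov~\cite{Re}. Our aim is a simpler proof of his result, which is Theorem~\ref{main} below.

\subsection{Bellman setting}
\subsubsection{History of the problem}
Vasyunin~\cite{Va,Va2} obtained sharp bounds for the moments of such weights by the Bellman function method, and \cite{Re} treats the distribution function in the same way. There a candidate is found from the Monge--Amp\`ere equation, and its local concavity is checked through its Hessian and the jumps of its gradient. The upper estimate follows by induction on scales, based on Vasyunin's splitting lemma in an enlarged domain. The lower estimate uses a cut-off lemma (see also \cite{RVV}) and a maximization over the two endpoints of $J$. Vasyunin and Volberg~\cite{VV} solved the parallel problem in $BMO$.

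The method later grew into a general theory. Stolyarov and Zatitskiy~\cite{SZ} identified Bellman functions of this kind with minimal locally concave functions, and \cite{ISVZ} shows how to construct such functions. In \cite{DSZ} the enlargement of the domain is avoided by means of a transfinite induction.

Another line of work rests on the rising sun lemma of F.~Riesz. It includes the rearrangement theorems of Klemes~\cite{Kl} and Korenovskii~\cite{Ko}, and the sharp John--Nirenberg inequalities of Lerner~\cite{Le} for the $L^1$-based $BMO$ norm and of Zhang~\cite{Zh} for $BLO$. We know of no earlier derivation of Reznikov's formula along these lines.

Several ideas below are borrowed. Passing from a stopping time to an inequality between tail integrals, and then integrating it, is the scheme of Gehring~\cite{Ge}. The four subdomains and the maximizers come from \cite{Re}. Our check of the three-step maximizer is the argument given for $BMO$ in \cite{VV}, and our check of the last maximizer is an elementary instance of the delivery curve idea of \cite[Chapter~5]{ISVZ}. What we add is a tail inequality that loses nothing, Lemma~\ref{tail}, and the deduction of the exact formula from it.

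\subsubsection{First definitions}
For $x\in(0,\infty)^2$ put $m_k=m_k(x)=x_k^{1/p_k}$. Let
$$
\Omega=\{x\colon m_2\le m_1\le Qm_2\},\qquad P(s)=(s^{p_1},s^{p_2}).
$$
The domain $\Omega$ lies between the curves $\Gamma_1=\{P(s)\colon s>0\}$ and $\Gamma_Q=\{m_1=Qm_2\}$. By H\"older's inequality it contains $\ave{P(w)}$ for every nonzero $w\in\AQ$. We have to compute
$$
\Bel(x;\lambda)=\sup\bigl\{|\{w\ge\lambda\}|\colon w\in\AQ,\ \ave{P(w)}=x\bigr\}
$$
for $x\in\Omega$ and $\lambda>0$. Replacing $w$ by $w/\lambda$ gives $\Bel(x;\lambda)=\Bel(\lambda^{-p_1}x_1,\lambda^{-p_2}x_2;1)$. So we work with $\Bel(x)=\Bel(x;1)$.

\subsection{Structure of the paper}
Section~\ref{tech} collects the elementary facts that we need, and Section~\ref{answer} states the formula. The estimates from above and from below are proved in Sections~\ref{above} and~\ref{below}. The last two sections contain by-products and are not part of the proof.

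\subsection{The main property: an inequality for tails}
The idea is easiest to see in $BMO$. Let $\psi$ have variance at most $1$ on every subinterval of $I$, and let $u+1\ge\ave{\psi}$. The rising sun lemma covers $\{\psi>u+1\}$ by disjoint intervals on which $\psi$ has mean $u+1$. Over each of them, $(\psi-u)(\psi-u-2)$ has nonpositive integral. If we replace their union by $\{\psi>u\}$, we drop only nonnegative values of this product and add only negative ones. Hence
$$
\int_I(\psi-u)_+^2\le2\int_I(\psi-u)_+ .
$$
This says that $e^u\int_I(\psi-u)_+^2$ is nonincreasing in $u$. For weights we shall replace quadratic polynomials by combinations of $1$, $s^{p_1}$ and $s^{p_2}$.

\subsection{On the rising sun lemma}
We use the lemma in the form given in \cite{Kl}, and include a proof.

\begin{lemma}\label{sun}
Let $g\in L^1(I)$ and $\ave{g}\le0$. There is an open set $E\subset(0,1)$ such that $\ave{g}_J=0$ for each component $J$ of $E$, and $g\le0$ a.e.\ outside $E$.
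\end{lemma}
\begin{proof}
Put $G(t)=\int_0^tg$ and $H(t)=\max\{G(1),\min_{[0,t]}G\}$. The function $H$ is continuous and nonincreasing, and it agrees with $G$ at $0$ and $1$. Let $E=\{G\ne H\}$. Near a point where $G>H$ the running minimum is constant, and near a point where $G<H$ we have $H=G(1)$. So $H$ is constant on each component of $E$, and $G$ takes equal values at its ends. Almost every $t\notin E$ is a limit point of $I\setminus E$ with $G'(t)=g(t)$. Since $G$ is nonincreasing on $I\setminus E$, we get $g(t)\le0$ there.
\end{proof}

\section{Technical preparations}\label{tech}

\subsection{Initial calculations}
Call a function $f(s)=c_0+c_1s^{p_1}+c_2s^{p_2}$ of $s>0$ a \emph{trinomial}, and write $f[x]=c_0+c_1x_1+c_2x_2$. Then
$$
f[P(s)]=f(s),\qquad \ave{f(w)}_J=f[\ave{P(w)}_J].
$$
(If $p_2>0$, we extend $f$ to $s=0$ by continuity. If $p_2<0$, then $w>0$ a.e.)

For a nonconstant trinomial, $s^{1-p_2}f'(s)$ is strictly monotone or is a nonzero constant. Therefore \emph{$f$ has at most one critical point, and such a point is a strict global extremum}. In particular $f$ has at most two zeros, so no three points of $\Gamma_1$ are collinear. If there are two zeros, they are simple and the critical point lies between them.

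The function $h_p(s)=(s^p-1)/p$ is increasing for either sign of $p$, and $h_p(1)=0$. Put
$$
\vf(s)=h_{p_1}(s)-h_{p_2}(s),\qquad \tau(s)=h_{p_1}(s)-h_{p_2}(Qs).
$$
Since $s\vf'(s)=s^{p_1}-s^{p_2}$, the trinomial $\vf$ has a double zero at $1$ and is positive elsewhere. Its dilates $\vf_u(s)=\vf(s/u)$ satisfy
\begin{equation}\label{phi}
\vf_u[x]=h_{p_1}(m_1/u)-h_{p_2}(m_2/u)\ge\vf(m_1/u)\ge0,\qquad x\in\Omega,
\end{equation}
and $\vf_u[x]=0$ only for $x=P(u)$.

We have $\tau(1)<0$. Each of the limits of $\tau$ at $0$ and $\infty$ is either $+\infty$ or $1/p_2-1/p_1$. The latter occurs only when $p_1p_2>0$, and then it is positive. So $\tau$ has exactly two zeros, which we write as $1/\gamma_+<1<1/\gamma_-$. Define
$$
v_+=\frac{\gamma_+}{\gamma_-},\quad v_-=\frac{\gamma_-}{\gamma_+},\quad
\ell_u(s)=\tau\Bigl(\frac{s}{\gamma_+u}\Bigr),\quad \ell_+=\ell_1,\quad \ell_-=\ell_{v_-}.
$$
Then
\begin{equation}\label{sign}
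\ell_u<0\ \text{ on }(u,v_+u),\qquad \ell_u>0\ \text{ outside }[u,v_+u].
\end{equation}
The lines $\ell_u[x]=0$ are the tangents to $\Gamma_Q$. They turn \eqref{class} into a linear condition.

\begin{lemma}\label{tangent}
Let $x\in(0,\infty)^2$ and $u_0=m_1/\gamma_+$. If $m_1\le Qm_2$, then $\ell_{u_0}[x]\le0$. If $m_1>Qm_2$, then $\ell_u[x]>0$ for every $u>0$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{ell}
\ell_u[x]=h_{p_1}(u_0/u)-h_{p_2}(Q'u_0/u),\qquad Q'=Qm_2/m_1.
\end{equation}
If $Q'\ge1$, then $\ell_{u_0}[x]=-h_{p_2}(Q')\le0$. If $Q'<1$, then $\ell_u[x]>\vf(u_0/u)\ge0$.
\end{proof}

We keep the notation $u_0=m_1(x)/\gamma_+$ throughout. Since $\tau(1/\gamma_+)=0$, we may put
$$
\nu=-h_{p_1}(1/\gamma_+)=-h_{p_2}(Q/\gamma_+)>0.
$$
In other words, $\gamma_+^{-p_1}=1-\nu p_1$ and $(Q/\gamma_+)^{p_2}=1-\nu p_2$. Substitution into $\ell_+$ gives
\begin{equation}\label{identity}
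\ell_+(s)=\vf(s)-\nu s\vf'(s).
\end{equation}
By \eqref{ell}, the line $\ell_u[x]=0$ contains the point
\begin{equation}\label{T}
T(u)=\bigl((\gamma_+u)^{p_1},(\gamma_+u/Q)^{p_2}\bigr)
=\Bigl(\frac{u^{p_1}}{1-\nu p_1},\frac{u^{p_2}}{1-\nu p_2}\Bigr)\in\Gamma_Q.
\end{equation}
It also contains $P(u)$ and $P(v_+u)$. Comparing first coordinates, we find
\begin{equation}\label{mu}
T(u)=(1-\mu)P(u)+\mu P(v_+u),\qquad \mu=\frac{\gamma_+^{p_1}-1}{v_+^{p_1}-1}\in(0,1).
\end{equation}

\subsection{Splitting of $\Omega$}
The two tangents through $P(1)$ divide $\Omega$ into the subdomains of \cite{Re}:
\begin{align*}
\Om{I}&=\{x\in\Omega\colon \ell_+[x]\le0\ \text{ or }\ m_1\ge\gamma_+\},\\
\Om{II}&=\{x\in\Omega\colon \ell_+[x]>0,\ \ell_-[x]>0,\ \gamma_-<m_1<\gamma_+\},\\
\Om{III}&=\{x\in\Omega\colon \ell_-[x]\le0,\ x\ne P(1)\},\\
\Om{IV}&=\{x\in\Omega\colon \ell_-[x]>0,\ m_1\le\gamma_-\}.
\end{align*}

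\subsection{On the choice of $v$}
Three of these subdomains are swept out by segments.

\begin{lemma}\label{chords}
\textup{(a)} Each $x\in\Om{I}$ lies on a segment $[P(u),P(u')]$ with $1\le u\le u'\le v_+u$.

\textup{(b)} Each $x\in\Om{III}$ lies on $[P(v),P(1)]$ for a unique $v\in[v_-,1)$.

\textup{(c)} Each $x\in\Om{IV}$ lies on $[P(v),T(v)]$ for a unique $v\in[u_0,v_-)$.
\end{lemma}
\begin{proof}
If $x=(1-\theta)P(u)+\theta P(u')\in\Omega$ with $u\ne u'$, then $\theta\vf(u'/u)=\vf_u[x]\ge0$. Thus $\theta\ge0$, and by symmetry $\theta\le1$. So a point of $\Omega$ lies on a chord of $\Gamma_1$ as soon as it lies on the line of that chord.

Suppose that $x\ne P(1)$ and $\ell_\pm[x]\le0$ for one of the signs. Choose $c\ge0$ so that $f=\ell_\pm+c\vf$ satisfies $f[x]=0$. Then $f(1)=0$ and $f(v_\pm)\ge0$. At $1$ the zero of $\ell_\pm$ is simple and that of $\vf$ is double, so $f$ becomes negative as we leave $1$ towards $v_\pm$. Hence $f$ has another zero $v$ between $1$ and $v_\pm$, possibly $v=v_\pm$, and $x\in[P(1),P(v)]$. This $v$ is unique because no three points of $\Gamma_1$ are collinear. We have proved (b), and also (a) when $\ell_+[x]\le0$, the point $P(1)$ being trivial.

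For the remaining points we use $\ell_{u_0}[x]\le0$ and continuity in $u$. In case (a) we have $\ell_1[x]>0$ and $u_0\ge1$. So $\ell_u[x]=0$ for some $u\ge1$, and $x\in[P(u),P(v_+u)]$. In case (c) we have $\ell_{v_-}[x]>0$ and $u_0\le v_-$. So $\ell_v[x]=0$ for some $v\in[u_0,v_-)$, and $x\in[P(v),P(v_+v)]$. Since $m_1(x)\le\gamma_+v=m_1(T(v))$, in fact $x\in[P(v),T(v)]$. Uniqueness follows from \eqref{ell}, because for $Q'\ge1$ the function $h_{p_1}(s)-h_{p_2}(Q's)$ has exactly one zero in $(0,1]$.
\end{proof}

\section{The answer}\label{answer}

\begin{theorem}[Reznikov]\label{main}
Let $v=v(x)$ be given by Lemma~\ref{chords}, and put
$$
B(x)=\begin{cases}
1,&x\in\Om{I},\\[1mm]
1-\dfrac{\ell_+[x]}{\ell_+(v_-)},&x\in\Om{II},\\[4mm]
\dfrac{x_1-v^{p_1}}{1-v^{p_1}},&x\in\Om{III},\\[4mm]
\Bigl(\dfrac{v}{v_-}\Bigr)^{\frac1\nu-p_1}\,\dfrac{x_1-v^{p_1}}{1-v_-^{p_1}},&x\in\Om{IV}.
\end{cases}
$$
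Then $\Bel(x)=B(x)$ for all $x\in\Omega$, and the supremum defining $\Bel(x)$ is attained.
\end{theorem}

We shall use the last two lines in barycentric form:
\begin{align}
x&=(1-\rho)P(v)+\rho P(1),& B(x)&=\rho&&\text{in }\Om{III},\label{rho3}\\
x&=(1-\rho)P(v)+\rho P(v_+v),& B(x)&=\rho\,(v/v_-)^{1/\nu}&&\text{in }\Om{IV}.\label{rho4}
\end{align}

\begin{remark}
This is the function of \cite{Re} in shorter notation. The equation $\tau(1/\gamma)=0$ can be rewritten as
$$
Q^{-p_2}\Bigl(1-\frac{p_2}{p_1}\Bigr)\gamma^{p_2}=1-\frac{p_2}{p_1}Q^{-p_2}\gamma^{p_2-p_1},
$$
which defines $\gamma_\pm$ there. In $\Om{II}$ both formulas give the affine function with values $0,1,1$ at $P(v_-),P(1),P(v_+)$. In $\Om{IV}$ the expression in \cite{Re} is
$$
\frac{v_-^{-(p_1-p_2)A/(1-A)}\,v^{(p_1-p_2)/(1-A)}}{(1-A)(1-v_-^{p_1})}
\Bigl(\frac{p_1-p_2}{p_2}v^{p_2}+x_1v^{p_2-p_1}-\frac{p_1}{p_2}x_2\Bigr),
$$
where $A=Q^{-p_2}\gamma_+^{p_2-p_1}=\frac{1-\nu p_1}{1-\nu p_2}$. The equation $\ell_v[x]=0$ reads $x_2=v^{p_2}+\frac{p_2}{p_1}Av^{p_2-p_1}(x_1-v^{p_1})$. It turns the bracket into $(1-A)v^{p_2-p_1}(x_1-v^{p_1})$. Since $\frac{(p_1-p_2)A}{1-A}=\frac1\nu-p_1$, the two expressions agree.
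\end{remark}

\section{The estimate from above: $\Bel\le B$}\label{above}

In this section $x\in\Omega$, $w\in\AQ$ and $\ave{P(w)}=x$.

\begin{lemma}\label{tail}
We have
\begin{align}
\int_{\{w>u\}}\ell_u(w)&\le0\qquad\text{for }u\ge u_0,\label{up}\\
\int_{\{w<v_+u\}}\ell_u(w)&\le0\qquad\text{for }0<u\le u_0.\label{down}
\end{align}
\end{lemma}
\begin{proof}
Let $u\ge u_0$. The function $g=h_{p_1}\bigl(w/(\gamma_+u)\bigr)$ has mean $h_{p_1}(u_0/u)\le0$. Take the set $E$ from Lemma~\ref{sun}. On each component $J$ of $E$ we have $\ave{w^{p_1}}_J^{1/p_1}=\gamma_+u$, so $\int_J\ell_u(w)\le0$ by \eqref{class} and Lemma~\ref{tangent}. Outside $E$ we have $w\le\gamma_+u<v_+u$ a.e. By \eqref{sign}, the function $\ell_u(w)$ is therefore nonpositive a.e.\ on $\{w>u\}\setminus E$, and it is nonnegative on $E\setminus\{w>u\}$. Hence
$$
\int_{\{w>u\}}\ell_u(w)\le\int_E\ell_u(w)\le0.
$$
For $u\le u_0$ apply Lemma~\ref{sun} to $-g$. Now $w\ge\gamma_+u>u$ a.e.\ outside $E$, and the same comparison holds with $\{w<v_+u\}$ in place of $\{w>u\}$.
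\end{proof}

Put
$$
F(u)=\int_{\{w>u\}}\vf(w/u).
$$
Since $\vf$ is nonnegative and increases on $[1,\infty)$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
\vf(1/u)\,|\{w\ge1\}|\le F(u)\le\vf_u[x],\qquad 0<u<1.
\end{equation}

\begin{lemma}\label{monotone}
The function $u^{1/\nu}F(u)$ is nonincreasing on $[u_0,\infty)$.
\end{lemma}
\begin{proof}
The function $\vf(\max\{s,1\})$ is $C^1$. Locally in $u$, the $u$-derivative of $\vf(\max\{w/u,1\})$ is dominated by a multiple of $w^{p_1}+w^{p_2}$. So we may differentiate under the integral sign. By \eqref{identity} and \eqref{up},
\[
F(u)+\nu uF'(u)=\int_{\{w>u\}}\ell_u(w)\le0.\qedhere
\]
\end{proof}

We now show that $|\{w\ge1\}|\le B(x)$.

\subsection{Domains $\Om{I}$ and $\Om{III}$}
In $\Om{I}$ there is nothing to prove. In $\Om{III}$ we have $\vf_v[x]=\rho\,\vf(1/v)$ by \eqref{rho3}, so \eqref{cheb} with $u=v$ gives $|\{w\ge1\}|\le\rho$. This is the classical argument for Cantelli's inequality.

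\subsection{Domain $\Om{II}$}
Here $u_0>v_-$, so \eqref{down} gives $\int_{\{w<1\}}\ell_-(w)\le0$. The point $v_-$ lies to the left of the minimum points of both $\ell_+$ and $\ell_-$, hence $c=\ell_+'(v_-)/\ell_-'(v_-)>0$. The trinomial $f=\ell_+-c\,\ell_-$ has a critical point at $v_-$. It is the global maximum, because $f(v_-)=\ell_+(v_-)>0=f(1)$. As $u_0<1$, we may also use \eqref{up} with $u=1$. We obtain
$$
\ell_+[x]=\int_I\ell_+(w)\le\int_{\{w<1\}}\ell_+(w)\le\int_{\{w<1\}}f(w)\le\ell_+(v_-)\,|\{w<1\}|,
$$
which is the required bound.

\subsection{Domain $\Om{IV}$}
Here $u_0\le v<v_-$, and $\vf_v[x]=\rho\,\vf(v_+)$ by \eqref{rho4}. By \eqref{cheb} and Lemma~\ref{monotone},
$$
\vf(v_+)\,|\{w\ge1\}|\le F(v_-)\le\Bigl(\frac v{v_-}\Bigr)^{1/\nu}F(v)\le\Bigl(\frac v{v_-}\Bigr)^{1/\nu}\rho\,\vf(v_+).
$$
Dividing by $\vf(v_+)$, we complete the estimate from above.

\section{The estimate from below: $\Bel\ge B$. Test functions}\label{below}

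For each $x\in\Omega$ we exhibit $w\in\AQ$ with $\ave{P(w)}=x$ and $|\{w\ge1\}|=B(x)$. Membership in the class will always come from the following lemma.

\begin{lemma}\label{test}
Inequality \eqref{class} holds on $J$ if one of the following is true for some $u>0$:

\textup{(a)} $u\le w\le v_+u$ on $J$;

\textup{(b)} there is an interval $K\supset J$ such that $\int_K\ell_u(w)\le0$ and $w$ takes no value in $(u,v_+u)$ on $K\setminus J$.
\end{lemma}
\begin{proof}
In both cases \eqref{sign} gives $\int_J\ell_u(w)\le0$. Apply Lemma~\ref{tangent} to the point $\ave{P(w)}_J$.
\end{proof}

\subsection{Domains $\Om{I}$ and $\Om{III}$}
By Lemma~\ref{chords}, $x=(1-\rho)P(u)+\rho P(u')$ with $\rho\in[0,1]$ and $u\le u'\le v_+u$. Let $w=u'$ on $[0,\rho]$ and $w=u$ on $(\rho,1]$. Then $\ave{P(w)}=x$, and $w\in\AQ$ by Lemma~\ref{test}(a). In $\Om{I}$ we have $w\ge1$ everywhere. In $\Om{III}$ we have $u=v<1=u'$, so $|\{w\ge1\}|=\rho=B(x)$.

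\subsection{Domain $\Om{II}$}
Write
$$
x=\theta_+P(v_+)+\theta_0P(1)+\theta_-P(v_-),\qquad \theta_++\theta_0+\theta_-=1.
$$
Applying $\ell_\pm$ gives $\theta_\mp=\ell_\pm[x]/\ell_\pm(v_\mp)>0$. Since
$$
v_-<u_0<1<v_+u_0<v_+,
$$
the trinomial $\ell_{u_0}$ is positive at $v_\pm$ and negative at $1$. So $\ell_{u_0}[x]\le0$ forces $\theta_0>0$.

Let $w$ take the values $v_+,1,v_-$ on consecutive intervals of lengths $\theta_+,\theta_0,\theta_-$. Then $\ave{P(w)}=x$ and $|\{w\ge1\}|=1-\theta_-=B(x)$. If $J$ misses one of the outer intervals, Lemma~\ref{test}(a) applies. Otherwise $J$ contains the middle interval, and Lemma~\ref{test}(b) applies with $K=I$ and $u=u_0$.

\subsection{Domain $\Om{IV}$}\label{last}
Write $x=(1-b)P(v)+bT(v)$ with $b\in[0,1]$. By \eqref{mu}, the coefficient in \eqref{rho4} is $\rho=\mu b$. If $b=0$, take $w\equiv v$. Otherwise put $a=b\,(v/v_-)^{1/\nu}$ and
$$
w(t)=\begin{cases}
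1,&0\le t\le\mu a,\\
v_-,&\mu a<t\le a,\\
v\,(b/t)^{\nu},&a<t\le b,\\
v,&b<t\le1.
\end{cases}
$$
This function is nonincreasing and is continuous for $t>\mu a$. Moreover, $|\{w\ge1\}|=\mu a=B(x)$. We claim that
\begin{equation}\label{curve}
\int_0^tP(w)=t\,T(w(t)),\qquad a\le t\le b.
\end{equation}
At $t=a$ this is \eqref{mu} with $u=v_-$. On $(a,b)$ we have $(tw^{p_k})'=(1-\nu p_k)w^{p_k}$, so by \eqref{T} the two sides have the same derivative. This proves \eqref{curve}. Taking $t=b$, we get $\ave{P(w)}=x$.

Now let $J=(\alpha,\beta]$. If $\beta\le a$, Lemma~\ref{test}(a) applies with $u=v_-$. If $\beta>a$, put $u=w(\beta)$. Then
$$
\int_0^\beta\ell_u(w)=0.
$$
For $\beta\le b$ this follows from \eqref{curve} and $\ell_u[T(u)]=0$. It remains true for $\beta>b$, because then $u=v$ and the integrand vanishes on $(b,\beta]$. Since $w$ is nonincreasing, either $u\le w\le v_+u$ on $J$, or $w>v_+u$ on $[0,\alpha]$. Lemma~\ref{test} applies in both cases, with $K=[0,\beta]$ in the second. Thus $w\in\AQ$, and Theorem~\ref{main} is proved.\qed

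\section{An illustration: $A_2$ weights and the reverse H\"older inequality}

Let $w$ and $x$ be as in Section~\ref{above}. The points $x$ and $T(u_0)$ have the same $m_1$, and $m_2(x)\ge m_2(T(u_0))$. By \eqref{phi} and \eqref{mu},
$$
F(u_0)\le\vf_{u_0}[x]\le\vf_{u_0}[T(u_0)]=\mu\,\vf(v_+).
$$
Also $\vf(v_+)|\{w\ge\lambda\}|\le F(v_-\lambda)$. Lemma~\ref{monotone} therefore gives
$$
|\{w\ge\lambda\}|\le\mu\Bigl(\frac{m_1}{\gamma_-\lambda}\Bigr)^{1/\nu},\qquad\lambda\ge m_1/\gamma_-.
$$
For $p_1=1$ and $p_2=-1$ we have $\tau(s)=s+(Qs)^{-1}-2$. Hence $\nu=\sqrt{1-1/Q}$, $\gamma_\pm=1/(1\mp\nu)$ and $\mu=1/2$, so
$$
|\{w\ge\lambda\}|\le\frac12\Bigl(\frac{(1+\nu)\ave{w}}{\lambda}\Bigr)^{1/\nu},\qquad\lambda\ge(1+\nu)\ave{w}.
$$
Integrating against $q\lambda^{q-1}d\lambda$, with the trivial bound $1$ for smaller $\lambda$, we recover the application given in \cite{Re}:
$$
\ave{w^q}\le C(q,Q)\ave{w}^q,\qquad 1<q<\sqrt{Q/(Q-1)}.
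$$

\section{A final remark}

There is a reason why Lemma~\ref{tail} leads to sharp bounds. Together with $x\in\Omega$, its two inequalities imply that the nonincreasing rearrangement $w^*$ belongs to $\AQ$. So they describe the distributions of weights in the class completely.

To see this, let $J=(\alpha,\beta]$. By continuity we may assume $0<\alpha<\beta<1$, and we may ignore intervals on which $w^*$ vanishes a.e. If $w^*(\beta)\ge u_0$, then \eqref{up} with $u=w^*(\beta)$ gives $\int_0^\beta\ell_u(w^*)\le0$, and we conclude as in Subsection~\ref{last}. If $w^*(\alpha)\le v_+u_0$, then \eqref{down} with $u=w^*(\alpha)/v_+$ gives $\int_\alpha^1\ell_u(w^*)\le0$, and we conclude symmetrically. In the remaining case Lemma~\ref{test}(b) applies with $K=I$ and $u=u_0$. In particular, we recover the known fact that monotone rearrangement preserves the class; see \cite{Ko,SZ}.

\end{document}
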